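\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}[prop]{Remark}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ex}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\def\qed{\hfill \vrule width.25cm height.25cm depth0cm\smallskip}

\begin{document}

\title{Gaussian integrators, self-intersection local times and renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the {\em renormalized self-intersection local times} of all
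multiplicities for every planar Gaussian integrator whose operator has closed
range and finite dimensional kernel. The approximations converge in every $L^p$
and the limit does not depend on the mollifier. For double points of locally
nondeterministic Gaussian processes we give a necessary and sufficient condition
on the covariance for a renormalization to exist.
\end{abstract}

\section{Introduction}

The $k$-multiple points of a process $X=(X_t)_{t\in[0,1]}$ in $\R^d$ are measured
by the random variables
\begin{equation}\label{T}
T_{\eps,k}=\int_{0<t_1<\dots<t_k<1}\ \prod_{i=1}^{k-1}
\varphi_\eps(X_{t_{i+1}}-X_{t_i})\,dt_1\cdots dt_k ,
\end{equation}
where $\varphi_\eps$ approximates the Dirac mass at the origin. For the planar
Brownian motion they diverge as $\eps\to0$, because of the times which are close
to each other. Three classical procedures remove the divergence:
\begin{description}
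\item{$\bullet$ } for $k=2$, Varadhan \cite{Va} subtracts the expectation;
\item{$\bullet$ } Rosen \cite{Ro1} centers each factor of the product in (\ref{T});
\item{$\bullet$ } Dynkin \cite{Dy} subtracts intersections of lower multiplicity,
which leads to
\begin{equation}\label{dynkin}
\sum_{l=1}^k\binom{k-1}{l-1}(-h_\eps)^{k-l}\,T_{\eps,l}
\end{equation}
with a constant $h_\eps$ of order $\log(1/\eps)$.
\end{description}
The limits enter the construction of polymer measures and the asymptotic
expansion of the Wiener sausage, see \cite{LG}. The proofs depend on the
independence of the increments.

A natural class of processes without this independence is that of the {\em
Gaussian integrators} of Dorogovtsev \cite{Do}. Their coordinates have the form
\[
X_t=W(A1_{[0,t]}),
\]
where $W$ is a white noise and $A$ is a bounded operator on $L^2([0,1])$. When $A$
is invertible, the increments have the Brownian size, but they may be correlated at
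every scale and no formula for their covariance is available. The question of
extending the above renormalizations to such processes was raised by Dorogovtsev
and Izyumtseva, see \cite{DI1} and the introduction of \cite{DI3}.

Some particular cases have been treated. In \cite{DI1} the formal Fourier--Wiener
transform of the self-intersection local time is regularized for compact
perturbations of the Wiener process, and \cite{DI2} does this for generalized
Brownian bridges, whose operator has a kernel. More recently, Izyumtseva and
KhudaBukhsh obtained a renormalization of Rosen's type for Volterra processes with
a kernel of class $C^1$ \cite{IK1} and for the corresponding bridges \cite{IK2}.
The method of \cite{DI1,IK1,IK2} requires that a short increment be asymptotically
orthogonal to the other ones. A general invertible operator does not have this
property. In fact Rosen's formula itself may fail: Example \ref{exRosen} gives an
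invertible $A$ for which it diverges when $k=3$. In another direction, Varadhan's
theorem was extended to the fractional Brownian motion by Rosen \cite{Ro2} and by
Hu and Nualart \cite{HN}, by means of its explicit covariance.

\smallskip

In this paper we solve the renormalization problem for all planar integrators such
that $A$ has closed range and finite dimensional kernel. This class contains the
invertible operators, the compact perturbations of the identity and the associated
bridges. We define deterministic functions $c_1=1,c_2,c_3,\dots$, depending on
$\eps$, by a triangular system of equations. We then prove (Theorem \ref{main} and
Corollary \ref{corint}) that for every $k$
\[
\sum_{l=1}^k\ \sum_{n_1+\dots+n_l=k}\ \int_{0<t_1<\dots<t_l<1}\
\prod_{i=1}^{l}c_{n_i}(t_i)\prod_{i=1}^{l-1}
\varphi_\eps(X_{t_{i+1}}-X_{t_i})\,dt_1\cdots dt_l
\]
converges in every $L^p(\Omega)$, at a polynomial rate, to a limit which does not
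depend on the mollifier. The term $l=k$ is $T_{\eps,k}$. The two coordinates of $X$
need not be independent. The theorem is proved under three conditions on the
covariance, which also cover processes of index $1/d$ in $\R^d$.

The proof uses no pointwise decay of correlations. The renormalized functional is a
polynomial of degree $k-1$ in a weight placed on the time lags. By inclusion and
exclusion, it is therefore a combination of functionals from which a long range of
lags is missing. Across such a range, a weak decorrelation in the mean is enough to
separate the short lags from the long ones.

Some decorrelation is needed, and for $k=2$ we determine exactly how much. Let $X$
have independent identically distributed coordinates, locally nondeterministic of
index $H$ with $Hd<2$, and let $\mu(I,J)$ be the covariance of the increments of
one coordinate over the intervals $I$ and $J$. Theorem \ref{criterion} says that
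Varadhan's renormalization holds if and only if
\[
\iint\frac{\mu(I,J)^2}{(|I|\,|J|)^{H(d+2)}}\,dI\,dJ<\infty ,
\]
and that otherwise no deterministic centering makes $T_{\eps,2}$ tight. We also
construct the Edwards polymer measure for every invertible $A$ and every
repulsive coupling constant.

\smallskip

Two questions are not addressed here:
\begin{description}
\item{$\bullet$ } a necessary and sufficient condition for $k\geq3$;
\item{$\bullet$ } the expansion of the area of the sausage of an integrator.
\end{description}

\smallskip

The plan is the following. Section 2 defines the renormalized functionals. Section
3 states our conditions on the covariance, and Section 4 verifies them for several
classes of processes. Section 5 contains the moment estimates. The main theorem is
proved in Section 6. Section 7 deals with double points and ends with two
counterexamples.

\section{Preliminaries}\label{prelim}

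Throughout, $X=(X_t)_{t\in[0,1]}$ is a continuous centered Gaussian process in
$\R^d$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. For an interval $I=[s,t]$
we write $\Delta_IX=X_t-X_s$ and $|I|=t-s$. The letters $c,C$ denote positive
constants which may change from line to line.

A {\bf mollifier} is a bounded probability density $\varphi$ on $\R^d$ with a
finite first moment, and $\varphi_\eps(x)=\eps^{-d}\varphi(x/\eps)$. An element $t$
of
\[
\mathbb{S}_l=\{(t_1,\dots,t_l):\ 0<t_1<\dots<t_l<1\}
\]
is called a {\bf chain}, and the intervals $[t_i,t_{i+1}]$ are its {\bf edges}. For
a mollifier $\varphi$ and a bounded Borel function $\chi$ on $(0,1]$ we put
\[
K^\varphi(t)=\prod_{i=1}^{l-1}\varphi(X_{t_{i+1}}-X_{t_i}),\qquad
\chi[t]=\prod_{i=1}^{l-1}\chi(t_{i+1}-t_i).
\]
Both products equal $1$ if $l=1$. The weight $\chi$ is a tool for the proof; the
results concern $\chi=1$.

If $\bn=(n_1,\dots,n_l)$ is a sequence of positive integers, of arbitrary length
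$l$, we set $|\bn|=n_1+\dots+n_l$. For $t\in\mathbb{S}_l$, the point
$t^{\bn}\in[0,1]^{|\bn|}$ is obtained by repeating $n_i$ times each $t_i$. Given a
sequence $\mathbf{c}=(c_n)_{n\geq1}$ of bounded Borel functions on $(0,1)$ and a
bounded Borel function $f$ on $[0,1]^k$, we define
\begin{eqnarray}
S_k(f;\mathbf{c},\chi,\varphi)&=&\sum_{|\bn|=k}\int_{\mathbb{S}_l}f(t^{\bn})
\prod_{i=1}^lc_{n_i}(t_i)\ \chi[t]\,K^\varphi(t)\,dt, \label{S}\\
M_n(s;\mathbf{c},\chi,\varphi)&=&\sum_{|\bn|=n}\int_{\{t\in\mathbb{S}_l:\,t_1=s\}}\
\prod_{i=1}^lc_{n_i}(t_i)\ \chi[t]\,EK^\varphi(t)\,dt_2\cdots dt_l. \label{M}
\end{eqnarray}
The term $l=1$ of (\ref{M}) is $c_n(s)$, and the other terms only involve
$c_1,\dots,c_{n-1}$. This justifies the following definition.

\begin{df}\label{defren}
The {\bf counterterms} $\mathbf{c}^{\chi,\varphi}$ are the unique solution of
\begin{equation}\label{system}
M_1(\cdot\,;\mathbf{c},\chi,\varphi)=1,\qquad
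M_n(\cdot\,;\mathbf{c},\chi,\varphi)=0\quad(n\geq2).
\end{equation}
The {\bf renormalized functional} of multiplicity $k$ is
\[
\Gamma_k^{\chi,\varphi}(f)=S_k(f;\mathbf{c}^{\chi,\varphi},\chi,\varphi).
\]
When $\chi=1$ we write $\Gamma_k^{\varphi}(f)$.
\end{df}

\begin{rem}\label{remdef}
\normalfont
i) By (\ref{system}), $E\Gamma_k^\varphi(1)=0$ for $k\geq2$. In particular
$\Gamma_2^{\varphi_\eps}(1)=T_{\eps,2}-ET_{\eps,2}$.

ii) If $X$ has independent increments, (\ref{system}) reduces to
$c_n=-hc_{n-1}$, where $h(s)=\int_s^1E\varphi(X_t-X_s)\,dt$. Thus
$\Gamma_k^{\varphi_\eps}(1)$ is Dynkin's expression (\ref{dynkin}), with the
function $h$ in place of the constant $h_\eps$. The form of (\ref{S}) is modelled
on \cite{Dy}. Fixing counterterms recursively through vanishing expectations is the
usual rule of perturbative (BPHZ) renormalization.
\end{rem}

\begin{lem}\label{poly}
Let $U_1,\dots,U_k$ be disjoint subintervals of $(0,1]$. For $x\in\R^k$ set
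$\chi_x=1-\sum_jx_j1_{U_j}$. Then
\[
\sum_{x\in\{0,1\}^k}(-1)^{x_1+\dots+x_k}\,\Gamma_k^{\chi_x,\varphi}(f)=0 .
\]
\end{lem}
{\bf Proof: } We have $\sum_{i}(n_i-1)+(l-1)=|\bn|-1$. By induction,
$c_n^{\chi_x,\varphi}(s)$ is therefore a polynomial in $x$ of degree at most $n-1$,
and $\Gamma_k^{\chi_x,\varphi}(f)$ is a polynomial of degree at most $k-1$. Each of
its monomials misses one of the $k$ variables, so its alternating sum vanishes.
\qed

\section{Gaussian processes of index $H$}\label{conditions}

Let $H\in(0,1)$. We will use the following conditions.
\begin{description}
\item[(C1)] $E|X_t-X_s|^2\leq C|t-s|^{2H}$ for all $s,t\in[0,1]$.
\item[(C2)] There is a finite set $F$, with $\{0,1\}\subset F\subset[0,1]$, and there
are constants $\lambda_n>0$ with the following property. For every subdivision
$0=t_0<\dots<t_n=1$ containing $F$ and all $v_1,\dots,v_n\in\R^d$,
\begin{equation}\label{lnd}
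\Var\Big(\sum_{i=1}^nv_i\cdot(X_{t_i}-X_{t_{i-1}})\Big)\geq
\lambda_n\min_w\sum_{i=1}^n|v_i-w_i|^2(t_i-t_{i-1})^{2H}.
\end{equation}
The minimum is over the $w_1,\dots,w_n\in\R^d$ such that $w_i=w_{i+1}$ whenever
$t_i\notin F$.
\item[(C3)] There is $\beta\in(0,1]$ such that, for every real random variable
$G\in L^2(\Omega)$ and every $u\in(0,1)$,
\[
\int_0^{1-u}\big|E\big(G\,(X_{t+u}-X_t)\big)\big|^2dt\leq C\,u^{2H+\beta}\,EG^2 .
\]
\end{description}

\begin{df}
We say that $X$ is {\bf locally nondeterministic of index $H$} if it satisfies (C1)
and if (\ref{lnd}) holds for all subdivisions with $w=0$ in place of the minimum.
\end{df}

This is a form of Berman's notion \cite{Be}. Condition (C2) is weaker: it allows the
process to be pinned at the times of $F$. Condition (C3) says that the
Cameron--Martin functions have more than $H$ derivatives in the mean square sense.
With $\beta=0$ it would follow from (C1). We use (C3) only through the next lemma,
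in which
\[
Y_{t,u}=u^{-H}(X_{t+u}-X_t).
\]

\begin{lem}\label{decor}
Assume (C1) and (C3) and put $\theta=\beta H/4$. Then, uniformly in $t',u'$,
\[
\int_0^{1-u}\Big(\|\Cov(Y_{t,u},Y_{t',u'})\|
+\sup_{s,s'}\|\Cov(Y_{t,u},X_s-X_{s'})\|\Big)dt\leq Cu^\theta .
\]
\end{lem}
{\bf Proof: } By (C1), (C3) and the Cauchy--Schwarz inequality, the first term
contributes at most $Cu^{\beta/2}$. For every integer $N\geq1$, (C1) shows that the
supremum is at most
\[
CN^{-H}+2\sum_{j=1}^N\|\Cov(Y_{t,u},X_{j/N}-X_0)\| .
\]
Its integral is thus bounded by $C(N^{-H}+Nu^{\beta/2})$, and we choose
$N=\lceil u^{-\beta/4}\rceil$. \qed

\section{Some examples}\label{examples}

\subsection{$X$ is a planar Gaussian integrator}\label{secint}

Let $W$ be an isonormal Gaussian process on a Hilbert space $\mathcal{H}$ and let
$A:L^2([0,1];\R^2)\to\mathcal{H}$ be a bounded operator. The {\bf planar integrator}
generated by $A$ is the continuous version of the process defined by
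\[
v\cdot X_t=W\big(A(v1_{[0,t]})\big),\qquad v\in\R^2 .
\]
Two independent copies of a real integrator correspond to an operator of the form
$A_0\oplus A_0$. The role of the step functions in the kernel of $A$, which appears
below, was identified in \cite{DI2}.

\begin{prop}\label{propint}
Every planar integrator satisfies (C1) and (C3) with $H=\frac12$ and $\beta=1$. If
$A$ has closed range and finite dimensional kernel, it also satisfies (C2).
\end{prop}
{\bf Proof: } Condition (C1) is clear. The linear form $f\mapsto E(G\,W(Af))$ is
represented by a function $h$ with $\|h\|_{L^2}\leq\|A\|\,\|G\|_2$. Hence
$E(G(X_{t+u}-X_t))=\int_t^{t+u}h$, and (C3) follows from
\[
\int_0^{1-u}\Big|\int_t^{t+u}h\Big|^2dt\leq u^2\|h\|_{L^2}^2 .
\]

Let $\mathcal{N}=\ker A$. The step functions of $\mathcal{N}$ form a finite
dimensional space. Let $F$ consist of $0$, $1$ and their finitely many jump times,
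and let $\mathcal{E}$ be the space of all step functions with jumps in $F$.
Inequality (\ref{lnd}) reads
$\|Af\|^2\geq\lambda_n\,\mathrm{dist}(f,\mathcal{E})^2$ for
$f=\sum_iv_i1_{[t_{i-1},t_i]}$. Since the range is closed,
\[
\|Af\|\geq c\,\mathrm{dist}(f,\mathcal{N})\geq
c\,\mathrm{dist}(f,\mathcal{N}+\mathcal{E}).
\]
Suppose that (\ref{lnd}) fails for some $n$. After subtracting projections on
$\mathcal{E}$ and normalizing, we obtain step functions $f_j\perp\mathcal{E}$, of
norm one and with at most $n$ pieces, whose distance to $\mathcal{N}+\mathcal{E}$
tends to zero. This space has finite dimension, so a subsequence converges to some
$f\in\mathcal{N}+\mathcal{E}$. Along a further subsequence the jump times converge,
so $f$ is a step function. Write $f=f'+f''$ with $f'\in\mathcal{N}$ and
$f''\in\mathcal{E}$. Then $f'$ is a step function of $\mathcal{N}$, so
$f\in\mathcal{E}$. This is impossible, because $f\perp\mathcal{E}$ and $f$ has norm
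one. \qed

\subsection{$X$ has a covariance measure}

A real process has a covariance measure, in the sense of Kruk, Russo and Tudor
\cite{KRT}, if the covariance of its increments over $I$ and $J$ equals
$\mu(I\times J)$ for a finite signed measure $\mu$ on $[0,1]^2$. If each coordinate
of $X$ has this property and (C1) holds, then (C3) holds with $\beta=1-H$.

Indeed, let $h(t)=E(GX^i_t)$ with $EG^2=1$. A sum of increments of $X^i$ over
disjoint intervals, with arbitrary signs, has variance at most $|\mu|([0,1]^2)$. So
the total variation of $h$ is bounded by a constant, and
$\int|h(t+u)-h(t)|\,dt\leq Cu$. It remains to note that $|h(t+u)-h(t)|\leq Cu^H$.

\subsection{Processes with stationary increments}\label{secstat}

Let $H\leq\frac12$. Suppose that the coordinates of $X$ are independent, with
stationary increments and
\[
E(X^i_{t+u}-X^i_t)^2=\int_\R|e^{iu\xi}-1|^2\,\frac{q(\xi)}{|\xi|^{1+2H}}\,d\xi ,
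\]
where $q$ is any even Borel function lying between two positive constants.

The variance of a linear combination of increments is comparable with the same
variance for the fractional Brownian motion. Hence $X$ is locally nondeterministic
of index $H$. (For the fractional Brownian motion, the moving average
representation shows that the correlation matrix of $n$ consecutive increments has
determinant at least $c^n$. Its smallest eigenvalue is then at least
$c^nn^{1-n}$.) By Plancherel's theorem, the integral in (C3) is at most
\[
C\,EG^2\,\sup_\xi|e^{iu\xi}-1|^2|\xi|^{-1-2H}\leq Cu^{2H+1}EG^2 .
\]
So (C3) holds with $\beta=1$.

\section{Moment estimates}\label{moments}

In this section and in the next one, $d\geq2$, $H=1/d$, and $X$ satisfies (C1) and
(C2). For $0<\delta<1/e$, let $\Phi_\delta$ be the set of mollifiers such that
\[
\sup\varphi\leq\delta^{-3d},\qquad\int|x|\,\varphi(x)\,dx\leq\delta .
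\]
We put
\[
\ell=\log(1/\delta),\qquad\omega(u)=\min(u^{-1},\delta^{-3d}),
\]
so that $\int_0^1\omega\leq C\ell$. The constants may depend on $X$ and on the
number of times under consideration. They never depend on $\delta$ or on the
elements of $\Phi_\delta$.

Let $P\subset[0,1]\setminus F$ have $n$ points. The set $P\cup F$ cuts $[0,1]$ into
intervals, which we call {\bf gaps}. Between any two consecutive points of $F$ we
discard one gap of maximal length. We then identify all the points of $F$ with a
single vertex $o$. The $n$ remaining gaps form a tree $\cT$ with vertex set
$P\cup\{o\}$. Let $(\zeta_g)_{g\in\cT}$ be independent standard Gaussian vectors in
$\R^d$ and set
\[
Z_p=\sum_g|g|^H\zeta_g ,
\]
where $g$ runs over the path from $o$ to $p$ in $\cT$.

\begin{lem}\label{tree}
If the vectors $y_p\in\R^d$, $p\in P$, have sum zero, then
\[
\Var\Big(\sum_py_p\cdot X_p\Big)\geq c\,\Var\Big(\sum_py_p\cdot Z_p\Big).
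\]
\end{lem}
{\bf Proof: } We have $\sum_py_p\cdot X_p=\sum_gv_g\cdot\Delta_gX$, the sum being
over all gaps, where $v_g$ is the sum of the $y_p$ to the right of $g$. For
$g\in\cT$ let $g^*$ be the gap discarded between the same two points of $F$. The
coefficient of $\zeta_g$ in $\sum_py_p\cdot Z_p$ is $\pm|g|^H(v_g-v_{g^*})$. As
$|g|\leq|g^*|$, we have for every $w\in\R^d$
\[
|g|^{2H}|v_g-v_{g^*}|^2\leq2|g|^{2H}|v_g-w|^2+2|g^*|^{2H}|v_{g^*}-w|^2 .
\]
We sum over $g\in\cT$ and apply (\ref{lnd}). \qed

\vskip0.3cm

Suppose now that $P$ is the disjoint union of $m$ chains, and let $\cC$ be the set
of their $n-m$ edges. A gap of $\cT$ is {\bf mixed} if it joins two different
chains, or a chain and $o$. A set $\cD\subset\cT$ is {\bf connecting} if $\cC$ and
$\cD$ together form a spanning tree of $P\cup\{o\}$. A connecting set consists of
$m$ mixed gaps. Every mixed gap belongs to some connecting set: adding it to $\cC$
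leaves a forest, which can be completed with gaps of $\cT$.

\begin{lem}\label{mom}
Let $\varphi^e\in\Phi_\delta$ for $e\in\cC$, and let
$\Pi=E\prod_{e\in\cC}\varphi^e(\Delta_eX)$, seen as a function of the $n$ times.
\begin{description}
\item[i)] For every connecting set $\cD$ we have
$\Pi\leq C\prod_{g\in\cT\setminus\cD}\omega(|g|)$.
\item[ii)] If any one of the times is fixed outside $F$, the integral of $\Pi$ over
the other times is at most $C\ell^{n-m}$.
\item[iii)] The integral of $\Pi$ over the set where two times of different chains
are at distance at most $b$ is at most $Cb\,\ell^{n-m}$.
\end{description}
\end{lem}
{\bf Proof: } i) Let $\cU$ be the set of the gaps of $\cT\setminus\cD$ shorter than
$\delta^{3d}$. Since $\cD\cup\cU$ is a forest and $\cD\cup\cC$ is connected, there
is $\cC'\subset\cC$ such that $\cD$, $\cU$ and $\cC'$ form a spanning tree. The set
$\cC\setminus\cC'$ has as many elements as $\cU$. We bound each of the corresponding
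factors $\varphi^e$ by $\delta^{-3d}$, which gives $\prod_{g\in\cU}\omega(|g|)$.

The expectation of the remaining product is at most the maximum of the density of
$(\Delta_eX)_{e\in\cC'}$. By Lemma \ref{tree}, this is at most $C$ times the maximum
of the density of $(\Delta_eZ)_{e\in\cC'}$. The increments of $Z$ along two spanning
trees are related by an integer matrix with integer inverse. Hence, given
$(\zeta_g)_{g\in\cD\cup\cU}$, the vector $(\Delta_eZ)_{e\in\cC'}$ is the image of
$(|g|^H\zeta_g)_{g\notin\cD\cup\cU}$ by a volume preserving affine map. Its density
is thus bounded by $\prod_{g\notin\cD\cup\cU}|g|^{-Hd}$, and $Hd=1$.

ii) We split the domain according to the order of the points of $P\cup F$ and to the
discarded gaps. On each piece, the lengths $(|g|)_{g\in\cT}$ are coordinates with
Jacobian one. Let $g_0$ be the first gap on the path from $o$ to the fixed time. It
is mixed, so we can choose $\cD\ni g_0$. The lengths of the gaps other than $g_0$ are
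coordinates, with Jacobian one, for the free times. We integrate the bound i) in
these coordinates.

iii) The lengths of the discarded gaps are bounded below by a constant. By ii) we
may suppose that $b$ is smaller than this constant. The gaps between the two close
times then belong to $\cT$, and one of them is mixed. We choose $\cD$ containing it.
Its length is at most $b$ and does not appear in i), so its integration gives the
factor $b$. \qed

\begin{cor}\label{crude}
If $\varphi\in\Phi_\delta$, $|\chi|\leq1$ and $|f|\leq1$, then
$|c_n^{\chi,\varphi}|\leq C\ell^{n-1}$ outside $F$. Moreover
$\|\Gamma_k^{\chi,\varphi}(f)\|_m\leq C\ell^{k-1}$ for every integer $m\geq1$.
\end{cor}
{\bf Proof: } The first bound follows by induction from (\ref{system}) and Lemma
\ref{mom} ii) for one chain. The same lemma for $m$ chains gives
$\|\int_{\mathbb{S}_l}K^\varphi\|_m\leq C\ell^{l-1}$, whence the second bound. \qed

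\section{Renormalization in arbitrary multiplicity}\label{secmain}

We can now state the main result. We denote by $\|f\|_{Lip}$ the sum of the uniform
norm and of the Lipschitz constant of $f$.

\begin{thm}\label{main}
Let $d\geq2$ and let $X$ satisfy (C1), (C2) and (C3) with $H=1/d$. Let $k\geq2$ and
let $f$ be a Lipschitz function on $[0,1]^k$. There is a random variable
$\gamma_k(f)$ such that, for every mollifier $\varphi$, every $p\in[1,\infty)$ and all
small $\eps$,
\[
\|\Gamma_k^{\varphi_\eps}(f)-\gamma_k(f)\|_p\leq C\,\|f\|_{Lip}\,\eps^{\vartheta}.
\]
The constants $C$ and $\vartheta>0$ depend only on $X$, $k$ and $p$.
\end{thm}

Together with Proposition \ref{propint}, it has the following consequence.

\begin{cor}\label{corint}
The conclusion of Theorem \ref{main} holds for every planar Gaussian integrator whose
operator has closed range and finite dimensional kernel.
\end{cor}

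\begin{rem}
\normalfont
Suppose that $f$ vanishes whenever two consecutive coordinates coincide. Then all
the terms $l<k$ of (\ref{S}) vanish, and
$\gamma_k(f)=\lim_{\eps\to0}\int_{\mathbb{S}_k}fK^{\varphi_\eps}$. Thus $\gamma_k$
extends across the diagonals the ordinary $k$-multiple self-intersection local time.
\end{rem}

The proof needs two preliminary results. Until the end of the section we assume
(C3), we take $\varphi,\psi\in\Phi_\delta$, and we fix $a,b$ with
\begin{equation}\label{ab}
\delta\leq a,\qquad 2ka\leq b\leq1 .
\end{equation}
We say that a quantity is {\bf negligible} if it is bounded by
\[
C\ell^{C}\,\big(b+a^\theta b^{-C}\big),
\]
where $C$ depends only on $X$ and $k$, and $\theta\leq H$ is given by Lemma
\ref{decor}.

Let $l=l_1+\dots+l_r\leq k$, with $l_j\geq1$. We cut a chain $t\in\mathbb{S}_l$ into
$r$ consecutive {\bf clusters} $t^{(1)},\dots,t^{(r)}$ with $l_1,\dots,l_r$ points.
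The first and last points of $t^{(j)}$ are denoted by $\tau_j$ and $\bar\tau_j$. The
edges inside the clusters are called {\bf short}, and their lengths are denoted by
$u_e$. We set
\[
D=\{t\in\mathbb{S}_l:\ u_e\leq a\mbox{ for every short edge }e,\ \
\tau_{j+1}-\tau_j\geq b\mbox{ for every }j<r\}.
\]
On $D$ we use the coordinates $(\tau,u)$ and the measure
$\nu(dt)=\prod_e\omega(u_e)\,d\tau\,du$. We compare the two kernels
\[
K(t)=K^\varphi(t),\qquad
\widetilde K(t)=K^\psi(\tau_1,\dots,\tau_r)\prod_{j=1}^rEK^\varphi(t^{(j)}).
\]
In the second one, each cluster is replaced by its expectation and contracted to a
point.

\begin{lem}\label{cluster}
Let $\alpha,\tilde\alpha:D\to[-1,1]$ be Borel functions such that
$\int_D|\alpha-\tilde\alpha|\,d\nu\leq a$. Then
\[
\Big\|\int_D(\alpha K-\tilde\alpha\widetilde K)\,dt\Big\|_2^2
\qquad\mbox{and}\qquad
\int_D|\alpha\,EK-\tilde\alpha\,E\widetilde K|\,dt
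\]
are negligible.
\end{lem}
{\bf Proof: } The first quantity is an integral over $(t,t')\in D^2$ of a combination
of four expectations
\[
\Pi(t,t')=E\big(K_1(t)K_2(t')\big),\qquad K_1,K_2\in\{K,\widetilde K\}.
\]
We call $(t,t')$ {\em separated} if the $2r$ points $\tau_j,\tau'_j$ are at distance
at least $b$ from each other and from $F$. Below, products over $e$ run over the
short edges of both chains.

\smallskip

{\em Step 1: pairs which are not separated.} This set is defined in terms of
$\tau,\tau'$ only. In a factor $\widetilde K$ we first integrate each
$EK^\varphi(t^{(j)})$ with $\tau_j$ fixed. By Lemma \ref{mom} ii) this costs a power
of $\ell$. What remains is the expectation associated with two chains. We apply
Lemma \ref{mom} ii) if a point is within $b$ of $F$, and Lemma \ref{mom} iii) if two
points of different chains are within $b$. So the integral of each $\Pi$ over the
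pairs which are not separated is at most $Cb\,\ell^C$.

\smallskip

{\em Step 2: very short edges.} From now on $(t,t')$ is separated. The clusters have
diameter at most $ka\leq b/2$. Hence every short edge is a gap, and all the other
gaps have length at least $b/2>a$. In particular the short edges are neither
discarded nor mixed. Lemma \ref{mom} i) gives
\begin{equation}\label{rough}
\Pi(t,t')\leq Cb^{-C}\prod_e\omega(u_e).
\end{equation}
Since $\int_0^{\delta^{3d+1}}\omega=\delta\leq a$, the separated pairs for which some
$u_e$ is smaller than $\delta^{3d+1}$ give a negligible contribution. Let
$\mathcal{G}$ be the set of the remaining separated pairs.

\smallskip

{\em Step 3: covariance matrices.} Fix $K_1,K_2$ and $(t,t')\in\mathcal{G}$. We form
a Gaussian vector from the normalized short increments $u_e^{-H}\Delta_eX$ and the
$2(r-1)$ long increments. The latter are $X_{\tau_{j+1}}-X_{\bar\tau_j}$ for a factor
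$K$, and $X_{\tau_{j+1}}-X_{\tau_j}$ for a factor $\widetilde K$. We claim that its
covariance matrix is at least $cb^{2H}$ times the identity.

By Lemma \ref{tree}, applied to all the points of $t$ and $t'$, we may replace $X$ by
$Z$. Take a linear form with coefficients $v'$ on the short increments and $v''$ on
the long ones. If $g\in\cT$ is not a short edge, the coefficient of $\zeta_g$ is
$|g|^H(Bv'')_g$, where $B$ is a matrix with entries in $\{0,\pm1\}$. The long edges
still form a forest when each cluster is contracted to a point, so $B$ is injective.
There are finitely many such matrices, whence $|Bv''|\geq c|v''|$. If $g$ is a short
edge, the coefficient of $\zeta_g$ is $\pm v'_g+O(|v''|)$. The standard deviation
$\varsigma$ of the linear form therefore satisfies $|v''|\leq Cb^{-H}\varsigma$ and
$|v'|\leq\varsigma+C|v''|$. This proves the claim.

In this covariance matrix, for each cluster of a factor $\widetilde K$, we replace
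by zero the covariances between its short increments and all the other variables.
We call $\Sigma$ the resulting matrix. It is block diagonal and its blocks are
principal submatrices of the original matrix, so the lower bound still holds. Let
$\Sigma_0$ be the matrix obtained when $K_1=K_2=\widetilde K$. By (C1), the two
versions of a long increment differ by at most $Ca^H$ in $L^2(\Omega)$. Therefore
\[
\|\Sigma-\Sigma_0\|\leq C\big(a^H+\kappa(t,t')\big),
\]
where
\[
\kappa(t,t')=\sum_e\sup_{s,s'}\|\Cov(u_e^{-H}\Delta_eX,X_s-X_{s'})\|
+\sum_{e,e'}\|\Cov(u_e^{-H}\Delta_eX,u_{e'}^{-H}\Delta_{e'}X)\|
\]
and the last sum is over the pairs of short edges in different clusters. Fix all the
lengths $u_e$. In each term we integrate first over the position of the cluster
containing $e$. Lemma \ref{decor} then yields
\begin{equation}\label{kappa}
\int\kappa(t,t')\,d\tau\,d\tau'\leq Ca^\theta .
\end{equation}

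\smallskip

{\em Step 4: comparison of the densities.} Let $p_\Sigma(x,y)$ be the centered
Gaussian density with covariance $\Sigma$, where $x$ stands for the short variables
and $y$ for the long ones. Since $Hd=1$,
\[
\Pi(t,t')=\prod_eu_e^{-1}\int p_\Sigma\big((u_e^{-H}z_e)_e,\,y\big)
\prod_e\varphi(z_e)\prod_j\varphi^j(y_j)\,dz\,dy ,
\]
where each $\varphi^j$ is $\varphi$ or $\psi$. Let $V(t,t')$ be the same expression
with $p_{\Sigma_0}(\cdot,0)$ in place of $p_\Sigma(\cdot,y)$. It does not depend on
$K_1,K_2$. It is the product of the $2r$ expectations attached to the clusters and
of a Gaussian density bounded by $Cb^{-C}$. So $V$ also satisfies the bound
(\ref{rough}). By Fourier inversion,
\begin{eqnarray*}
|p_\Sigma(x,y)-p_{\Sigma_0}(x,0)|
&\leq&\int\big(|\xi|^2\|\Sigma-\Sigma_0\|+|\xi|\,|y|\big)e^{-cb^{2H}|\xi|^2}d\xi\\
&\leq&Cb^{-C}\big(\|\Sigma-\Sigma_0\|+|y|\big).
\end{eqnarray*}
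The first moments of $\varphi$ and $\psi$ are at most $\delta\leq a$. Hence
\[
|\Pi(t,t')-V(t,t')|\leq Cb^{-C}\big(a^H+\kappa(t,t')\big)\prod_eu_e^{-1}.
\]
On $\mathcal{G}$ each $u_e$ is at least $\delta^{3d+1}$. By (\ref{kappa}),
$\int_{\mathcal{G}}|\Pi-V|$ is negligible. We may thus replace the four expectations
by $V$, and we are left with
\[
\Big|\int_{\mathcal{G}}(\alpha-\tilde\alpha)(t)\,(\alpha-\tilde\alpha)(t')\,
V(t,t')\,dt\,dt'\Big|
\leq Cb^{-C}\Big(\int_D|\alpha-\tilde\alpha|\,d\nu\Big)^2\leq Cb^{-C}a^2 .
\]
This proves the first assertion.

\smallskip

For the second one we carry out the same steps with the single chain $t$. The chains
with some $\tau_j$ within $b$ of $F$, or with some $u_e<\delta^{3d+1}$, give a
negligible contribution. On the remaining set, $EK$ and $E\widetilde K$ are at a
negligible $L^1$ distance from one function $V\leq Cb^{-C}\prod_e\omega(u_e)$, and
$\int|\alpha-\tilde\alpha|\,V\,dt\leq Cb^{-C}a$. \qed

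\vskip0.3cm

The next result says that, if the lags between $a$ and $b$ are absent, the
counterterms cancel the effect of all the lags below $a$.

\begin{prop}\label{gap}
Let $\chi$ be the indicator function of a union of at most $k+1$ intervals. Suppose
that $\chi=0$ on $(a,b]$ and put $\chi''=\chi1_{(b,1]}$. If $\|f\|_{Lip}\leq1$, then
\[
\|\Gamma_k^{\chi,\varphi}(f)-\Gamma_k^{\chi'',\psi}(f)\|_2^2
\]
is negligible.
\end{prop}
{\bf Proof: } Put $\chi'=\chi1_{(0,a]}$, so that $\chi=\chi'+\chi''$. We consider the
three sequences
\[
\mathbf{c}=\mathbf{c}^{\chi,\varphi},\qquad
\mathbf{c}''=\mathbf{c}^{\chi'',\psi},\qquad
\tilde{\mathbf{c}}=(\tilde c_n),\quad
\tilde c_n=M_n(\cdot\,;\mathbf{c},\chi',\varphi).
\]
By Corollary \ref{crude} and Lemma \ref{mom} ii), their $n$-th terms are bounded by
$C\ell^{n-1}$ outside $F$.

\smallskip

a) In the sum (\ref{S}) which defines $\Gamma_k^{\chi,\varphi}(f)$, we expand the
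product $\chi[t]$ and we cut the chain at the edges which carry $\chi''$. We obtain a
sum, over $\bn$ and $(l_1,\dots,l_r)$, of integrals $\int_D\alpha K\,dt$ with
\[
\alpha(t)=f(t^{\bn})\prod_ic_{n_i}(t_i)\prod_e\chi'(u_e)
\prod_{j<r}\chi''(\tau_{j+1}-\bar\tau_j).
\]
Let $m_j$ be the sum of the $n_i$ over the $j$-th cluster, let
$\mathbf{m}=(m_1,\dots,m_r)$, and put
\[
\tilde\alpha(t)=f(\tau^{\mathbf{m}})\prod_ic_{n_i}(t_i)\prod_e\chi'(u_e)
\prod_{j<r}\chi''(\tau_{j+1}-\tau_j).
\]
We have $|f(t^{\bn})-f(\tau^{\mathbf{m}})|\leq Ca$. The last products in $\alpha$ and
$\tilde\alpha$ agree, unless some $\tau_{j+1}-\tau_j$ is within $ka$ of a
discontinuity of $\chi''$. Hence
$\int_D|\alpha-\tilde\alpha|\,d\nu\leq Ca\,\ell^C$. After division by $C\ell^C$, the
pair $\alpha,\tilde\alpha$ satisfies the assumptions of Lemma \ref{cluster}.

Since $ka<b$, the clusters cannot overlap on the support of $\tilde\alpha$, so they
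can be integrated separately when $\tau$ is fixed. Summing over the possible
contents of the $j$-th cluster, with $m_j$ fixed, gives exactly
$\tilde c_{m_j}(\tau_j)$. Thus the sum of the integrals
$\int_D\tilde\alpha\widetilde K\,dt$ equals $S_k(f;\tilde{\mathbf{c}},\chi'',\psi)$,
and
\begin{equation}\label{first}
\|\Gamma_k^{\chi,\varphi}(f)-S_k(f;\tilde{\mathbf{c}},\chi'',\psi)\|_2^2
\quad\mbox{is negligible.}
\end{equation}

\smallskip

b) We apply the same decomposition to (\ref{M}), for $n\leq k$. Since $t_1=\tau_1$,
the second assertion of Lemma \ref{cluster} shows that
\[
M_n(\cdot\,;\mathbf{c},\chi,\varphi)-M_n(\cdot\,;\tilde{\mathbf{c}},\chi'',\psi)
\]
has a negligible norm in $L^1([0,1])$. By (\ref{system}), the first term equals
$M_n(\cdot\,;\mathbf{c}'',\chi'',\psi)$. With this substitution, the chains of length
one contribute $h_n=c''_n-\tilde c_n$ to the difference. For the longer chains we
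change the counterterms one at a time. We then use Lemma \ref{mom} ii), fixing the
time at which the change occurs. It follows that $\|h_n\|_{L^1}$ is at most a
negligible quantity plus
\[
C\ell^C\sum_{m<n}\|h_m\|_{L^1}.
\]
As $h_1=0$, all the norms $\|h_n\|_{L^1}$, $n\leq k$, are negligible.

\smallskip

c) Changing again one counterterm at a time, we bound
$|S_k(f;\tilde{\mathbf{c}},\chi'',\psi)-\Gamma_k^{\chi'',\psi}(f)|$ by a finite sum
of terms
\[
C\ell^C\int_{\mathbb{S}_r}|h_n(\tau_j)|\,K^\psi(\tau)\,d\tau .
\]
By Lemma \ref{mom} ii) for two chains, the second moment of such a term is at most
$C\ell^C\|h_n\|_{L^\infty}\|h_n\|_{L^1}$, which is negligible. Together with
(\ref{first}), this proves the proposition. \qed

\vskip0.5cm

\noindent{\bf Proof} of Theorem \ref{main}: We may suppose $\|f\|_{Lip}\leq1$. Let
$C_0$ be the constant in the negligible bound of Proposition \ref{gap}, and choose an
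integer $N\geq2$ with $N\theta\geq C_0+1$. Set
\[
b_j=\delta^{N^{-j}}\quad(0\leq j\leq k),\qquad U_j=(b_{j-1},b_j]\quad(1\leq j\leq k).
\]
Since $b_{j-1}=b_j^N$, each pair $(a,b)=(b_{j-1},b_j)$ satisfies (\ref{ab}) when
$\delta$ is small. Moreover $a^\theta b^{-C_0}\leq b\leq b_k$.

Let $\varphi,\psi\in\Phi_\delta$. Lemma \ref{poly}, applied to both mollifiers, gives
\[
\|\Gamma_k^\varphi(f)-\Gamma_k^\psi(f)\|_2\leq\sum_{x\in\{0,1\}^k,\ x\neq0}
\|\Gamma_k^{\chi_x,\varphi}(f)-\Gamma_k^{\chi_x,\psi}(f)\|_2 .
\]
For $x\neq0$ the function $\chi_x$ vanishes on some $U_j$. We apply Proposition
\ref{gap} with this interval, once to the pair $(\varphi,\psi)$ and once to the pair
$(\psi,\psi)$. Both $\Gamma_k^{\chi_x,\varphi}(f)$ and $\Gamma_k^{\chi_x,\psi}(f)$ are
thereby compared with $\Gamma_k^{\chi_x'',\psi}(f)$, and we obtain
\[
\|\Gamma_k^\varphi(f)-\Gamma_k^\psi(f)\|_2^2\leq C\ell^C\delta^{N^{-k}}.
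\]
By Corollary \ref{crude}, the same difference is $O(\ell^{k-1})$ in every
$L^m(\Omega)$. H\"older's inequality now gives, for each $p$, an exponent
$\vartheta>0$ such that
\begin{equation}\label{cauchy}
\sup_{\varphi,\psi\in\Phi_\delta}\|\Gamma_k^\varphi(f)-\Gamma_k^\psi(f)\|_p
\leq C\delta^{2\vartheta}
\end{equation}
for all small $\delta$.

Finally, let $\varphi$ be any mollifier. For small $\eps$, all the $\varphi_{\eps'}$
with $\eps/2\leq\eps'\leq\eps$ belong to $\Phi_{\sqrt\eps}$. Summing (\ref{cauchy})
over dyadic ranges, we see that $\Gamma_k^{\varphi_\eps}(f)$ converges in
$L^p(\Omega)$ at the rate $\eps^\vartheta$. If $\psi$ is another mollifier, then
$\psi_\eps$ also belongs to $\Phi_{\sqrt\eps}$ for small $\eps$. By (\ref{cauchy}) the
two limits coincide. \qed

\section{The case of double points and related topics}

\subsection{A necessary and sufficient condition}

Here $H\in(0,1)$ and $d\geq1$ are only required to satisfy $Hd<2$. We take for
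$\varphi$ the standard Gaussian density and we write $L_\eps=T_{\eps,2}$. For
subintervals $I=[s,t]$ and $J=[s',t']$ of $[0,1]$ we put $dI=ds\,dt$ and
\[
\mu(I,J)=E(\Delta_IX^1\,\Delta_JX^1),\qquad\sigma_I^2=\mu(I,I),\qquad
h(I,J)=|s-s'|+|t-t'| .
\]
For the fractional Brownian motion in dimension $d\geq2$, convergence in $L^2$ was
characterized in \cite{HN}. The covariance formula and the second chaos used below
are computed as in that paper.

\begin{thm}\label{criterion}
Let $X$ be locally nondeterministic of index $H$, with $Hd<2$ and with independent
identically distributed coordinates. The following properties are equivalent.
\begin{description}
\item[a)] There are $\eps_n\to0$ and real numbers $x_n$ such that the sequence
$L_{\eps_n}-x_n$ is tight.
\item[b)] $L_\eps-EL_\eps$ converges in $L^2(\Omega)$ as $\eps\to0$.
\item[c)] $\displaystyle
\iint\frac{\mu(I,J)^2}{(|I|\,|J|)^{H(d+2)}}\,dI\,dJ<\infty$.
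\end{description}
\end{thm}
{\bf Proof: } Put $v_\eps(I)=\sigma_I^2+\eps^2$ and
$\rho_{\eps,\eta}^2=\mu(I,J)^2/(v_\eps(I)v_\eta(J))$. A Gaussian integration gives
\begin{equation}\label{cov}
\Cov(L_\eps,L_\eta)=(2\pi)^{-d}\iint
\frac{(1-\rho_{\eps,\eta}^2)^{-d/2}-1}{(v_\eps(I)\,v_\eta(J))^{d/2}}\,dI\,dJ .
\end{equation}
The projection of $L_\eps$ on the second Wiener chaos is
\[
Q_\eps=-\frac12(2\pi)^{-d/2}\int
\frac{|\Delta_IX|^2-d\,\sigma_I^2}{v_\eps(I)^{1+d/2}}\,dI ,
\]
and
\[
EQ_\eps^2=\frac d2(2\pi)^{-d}\cJ_\eps,\qquad
\cJ_\eps=\iint\frac{\mu(I,J)^2}{(v_\eps(I)\,v_\eps(J))^{1+d/2}}\,dI\,dJ .
\]
Since $\sigma_I$ is comparable with $|I|^H$, property c) means that $\cJ_\eps$ stays
bounded as $\eps$ decreases to zero.

\smallskip

We first prove that, uniformly in $\eps$,
\begin{equation}\label{varJ}
\Var(L_\eps)\leq C\cJ_\eps .
\end{equation}
By symmetry we only consider the pairs with $|J|\leq|I|$. Then $I\setminus J$
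contains an interval of length at least $\min(|I|,h/4)$, where $h=h(I,J)$. Local
nondeterminism, applied to $\Delta_IX^1-x\Delta_JX^1$ for all real $x$, gives
\begin{equation}\label{angle}
1-\rho_{\eps,\eps}^2\geq1-\rho_{0,0}^2\geq c\min(1,h/|I|)^{2H}.
\end{equation}
On the other hand $\|\Delta_IX^1-\Delta_JX^1\|_2\leq Ch^H$. So there is
$c_0\in(0,\frac12)$ such that $h\leq c_0|I|$ implies $\mu(I,J)\geq\sigma_I^2/2$. Let
\[
\mathcal{R}=\{(I,J):\ |J|\leq|I|,\ \ |I|^H\geq\eps,\ \ h\leq c_0|I|\}.
\]
Outside $\mathcal{R}$ we have $1-\rho_{\eps,\eps}^2\geq c$. This follows from
(\ref{angle}) if $h>c_0|I|$, and from $\rho_{\eps,\eps}^2\leq\sigma_I^2/v_\eps(I)$ if
$|I|^H<\eps$. There the integrand of (\ref{cov}), with $\eta=\eps$, is at most $C$
times that of $\cJ_\eps$.

On $\mathcal{R}$, the integrand of (\ref{cov}) is at most $C|I|^{-Hd}h^{-Hd}$, by
(\ref{angle}). As $Hd<2$, its integral with respect to $J$ is at most
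$C|I|^{2-2Hd}$. The integrand of $\cJ_\eps$ is at least $c|I|^{-2Hd}$ on
$\mathcal{R}$. For each $I$ with $|I|^H\geq\eps$, the corresponding intervals $J$ form
a set of measure at least $c|I|^2$. This proves (\ref{varJ}).

\smallskip

Assume c). Expanding in powers of $\mu(I,J)^2$, we see that the integrand of
(\ref{cov}) increases when $\eps$ or $\eta$ decreases. By (\ref{varJ}) and monotone
convergence, $\Cov(L_\eps,L_\eta)$ has a finite limit as $\eps,\eta\to0$. This gives
b), which clearly implies a).

Assume a) and suppose that c) fails, so that $\cJ_{\eps_n}\to\infty$. By
(\ref{varJ}), the variables $R_n=(L_{\eps_n}-EL_{\eps_n})/\cJ_{\eps_n}^{1/2}$ are
bounded in $L^2(\Omega)$. By a), there are constants $y_n$ such that $R_n-y_n\to0$ in
probability. These constants are bounded, because $(R_n)$ is tight. So $R_n-y_n$ is
bounded in $L^2(\Omega)$ and tends to zero in $L^{4/3}(\Omega)$. The centered
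variables $Q_{\eps_n}/\cJ_{\eps_n}^{1/2}$ are bounded in $L^4(\Omega)$, since the
$L^2$ and $L^4$ norms are equivalent on the second chaos \cite{Nu}. H\"older's
inequality gives
\[
\frac d2(2\pi)^{-d}=E\Big((R_n-y_n)\,Q_{\eps_n}/\cJ_{\eps_n}^{1/2}\Big)
\longrightarrow0 ,
\]
which is a contradiction. \qed

\subsection{The Edwards measure of an integrator}

Varadhan introduced his renormalization in order to define the self-repelling polymer
measure. His construction also extends. We follow the dyadic decomposition of
\cite{Va,LG}, and we replace independence by an inequality of Chen, Dafnis and
Paouris \cite[Theorem 1]{CDP}, which we recall. Let $G_1,\dots,G_m$ be centered
jointly Gaussian vectors, and suppose that their joint covariance matrix is at most
$p$ times its block diagonal part, where $p\geq1$. Then, for nonnegative Borel
functions $f_j$,
\begin{equation}\label{cdp}
E\prod_jf_j(G_j)\leq\prod_j\big(Ef_j(G_j)^p\big)^{1/p}.
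\end{equation}

\begin{prop}\label{edwards}
Let $X$ be a planar integrator such that $\|Af\|\geq c\|f\|_{L^2}$ for all $f$. Then
$Ee^{-\lambda\gamma_2(1)}\leq e^{C\lambda^2}$ for every $\lambda\geq0$. For every
mollifier,
\[
\frac{e^{-\lambda T_{\eps,2}}}{Ee^{-\lambda T_{\eps,2}}}\longrightarrow
\frac{e^{-\lambda\gamma_2(1)}}{Ee^{-\lambda\gamma_2(1)}}\qquad\mbox{in }L^1(\Omega).
\]
\end{prop}
{\bf Proof: } For a dyadic interval $U$ with left and right halves $U^-$, $U^+$, let
\[
\Lambda_U=\int_{U^-}\int_{U^+}\varphi_\eps(X_t-X_s)\,dt\,ds .
\]
The covariance of the increments of $X$ dominates a multiple of the Brownian one. So,
if $I$ and $J$ contain the midpoint of $U$, the density of $(\Delta_IX,\Delta_JX)$ is
at most
\[
\frac{C}{|I|\,|J|-|I\cap J|^2}\leq\frac{C}{\min(|I|,|J|)\,h(I,J)}.
\]
Integrating, we get $E\Lambda_U^2\leq C|U|^2$, uniformly in $\eps$.

Let $R_n$ be the sum of the $\Lambda_U-E\Lambda_U$ over the $2^n$ dyadic intervals of
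length $2^{-n}$, so that $T_{\eps,2}-ET_{\eps,2}=\sum_{n\geq0}R_n$. Finite families of
increments inside these intervals satisfy the assumption of (\ref{cdp}) with
$p=\|A\|^2/c^2$. By martingale convergence, (\ref{cdp}) extends to bounded
nonnegative functionals of all the increments inside them. For $\Lambda\geq0$ and
$x\geq0$, the inequality $e^{-z}\leq1-z+z^2/2$ gives
$Ee^{-x(\Lambda-E\Lambda)}\leq e^{x^2E\Lambda^2/2}$. Hence
\[
Ee^{-xR_n}\leq\exp(Cx^22^{-n}),\qquad x\geq0 .
\]
H\"older's inequality with the weights $w_n=(1-2^{-1/2})2^{-n/2}$ yields
\[
Ee^{-\lambda(T_{\eps,2}-ET_{\eps,2})}\leq
\exp\Big(C\lambda^2\sum_n2^{-n}/w_n\Big)\leq e^{C\lambda^2}.
\]
Applied to $2\lambda$, this bound gives uniform integrability. Both assertions now
follow from Corollary \ref{corint}. \qed

\subsection{Two counterexamples}

The first example explains why the counterterms of Definition \ref{defren} involve
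joint expectations of several increments.

\begin{ex}\label{exRosen}
{\bf An invertible operator for which Rosen's formula diverges.}
\end{ex}
In Section \ref{secstat} take $d=2$, $H=\frac12$ and $q(\xi)=2+\cos\log|\xi|$. The
variance of $\int f\,dX^1$ is comparable with $\|f\|_{L^2}^2$, so $X$ is an integrator
generated by an invertible operator. By scaling,
\[
\sigma^2(u):=E(X^1_{t+u}-X^1_t)^2=u\big(4\pi+\mathrm{Re}(zu^{-i})\big),
\]
where
\[
z=\int_\R|e^{i\xi}-1|^2|\xi|^{i-2}d\xi=-4\,\Gamma(i-1)\cos\frac{\pi(i-1)}2\neq0
\]
and $\Gamma$ is here Euler's function. In particular $\sigma^2$ is not additive. The
correlation $\rho(u,v)$ of two adjacent increments of lengths $u$ and $v$ is therefore
not identically zero. It is continuous, and invariant under multiplication of $(u,v)$
by $e^{2\pi}$.

Let $\varphi$ be the Gaussian density. The expectation of Rosen's functional of
multiplicity three is
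\[
\int_{\mathbb{S}_3}\Cov\big(\varphi_\eps(X_{t_2}-X_{t_1}),\,
\varphi_\eps(X_{t_3}-X_{t_2})\big)\,dt .
\]
The integrand is that of (\ref{cov}). By monotone convergence, the limit as
$\eps\to0$ is at least
\[
c\iint_{u,v>0,\ u+v<1/2}\rho(u,v)^2\,\frac{du\,dv}{uv}=\infty .
\]
So Rosen's functional is unbounded in $L^1(\Omega)$, whereas
$\Gamma_3^{\varphi_\eps}(1)$ converges in every $L^p(\Omega)$.

\vskip0.3cm

The second example shows that (C3) cannot be removed from Theorem \ref{main}.

\begin{ex}
{\bf Brownian motion plus a lacunary series.}
\end{ex}
Let $d=2$ and let the coordinates of $X$ be independent copies of
\[
B_t+\sum_{n\geq1}a_n2^{-n/2}\big(\xi_n\cos(2\pi2^nt)+\xi'_n\sin(2\pi2^nt)\big).
\]
Here $(a_n)$ is a bounded sequence, $B$ is a Brownian motion, and the $\xi_n,\xi_n'$
are standard Gaussian variables, all independent. Then $X$ is locally nondeterministic
of index $\frac12$. We claim that the properties of Theorem \ref{criterion} hold if
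and only if $\sum_na_n^4<\infty$.

Let $e_n(I)$ and $e_n'(I)$ be the increments over $I$ of $2^{-n/2}\cos(2\pi2^nt)$ and
$2^{-n/2}\sin(2\pi2^nt)$, seen as elements of $\mathcal{K}=L^2(|I|^{-2}dI)$. Property
c) says that $\mu\in\mathcal{K}\otimes\mathcal{K}$. It holds for $B$, by Varadhan's
theorem and Theorem \ref{criterion}. So it holds for $X$ if and only if the kernel
\[
\sum_na_n^2(e_n\otimes e_n+e'_n\otimes e'_n)
\]
belongs to $\mathcal{K}\otimes\mathcal{K}$. Parseval's identity gives
$\|\sum_n(x_ne_n+x_n'e_n')\|_{\mathcal{K}}^2\leq C\sum_n(x_n^2+x_n'^2)$, so the squared
norm of this kernel is at most $C\sum_na_n^4$. Conversely, all the terms in the
expansion of the squared norm are nonnegative. The intervals with $|I|\leq2^{-n}$ give
$\|e_n\|_{\mathcal{K}}\geq c$, so the diagonal terms add up to at least
$c\sum_na_n^4$. This proves the claim.

For $a_n=n^{-1/4}$ we obtain a locally nondeterministic planar process with stationary
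increments, such that $E(X^1_{t+u}-X^1_t)^2\sim u$ as $u\to0$, for which no
deterministic centering makes $L_\eps$ tight.

\end{document}
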